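\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[NLS with delta potential: an elementary proof]{An elementary proof of modified scattering for the $1d$ cubic NLS with a repulsive delta potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Masaki, Murphy, and Segata on sharp decay and modified scattering for small solutions of the $1d$ cubic nonlinear Schr\"odinger equation with a repulsive delta potential. The argument takes place in physical space and needs neither the distorted Fourier transform nor any oscillatory integral estimate.
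\end{abstract}

\maketitle

\section{Introduction}

This note concerns small solutions $u:[0,\infty)\times\R\to\C$ of the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
\begin{cases}
i\partial_t u = Hu + \lambda |u|^2 u, \\
u(0) = u_0,
\end{cases}
\qquad H=-\tfrac12\partial_x^2+q\delta(x),
\end{equation}
with $\lambda\in\R$ and $q>0$. The operator $H$ is defined in Section~\ref{S:linear}. As usual, a solution is a function, continuous in time with values in $H^1(\R)$, that satisfies
\begin{equation}\label{duhamel}
u(t)=U(t)u_0-i\lambda\int_0^t U(t-s)\bigl(|u|^2u\bigr)(s)\,ds,\qquad U(t):=e^{-itH}.
\end{equation}

When $q=0$, small localized solutions decay like $t^{-1/2}$ and differ asymptotically from linear solutions by a logarithmic phase \cite{DZ,HN,IT,KP,LS}. Masaki, Murphy, and Segata \cite{MMS} showed that this remains true for $q>0$. Our purpose is to prove their theorem by an argument only slightly longer than the one needed for $q=0$.

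\begin{theorem}\label{T}
Let $q>0$, $\lambda\in\R$, and $\beta\in(0,\frac14)$. Suppose that $u_0$ belongs to $\Sigma:=\{f\in H^1(\R):xf\in L^2(\R)\}$ and that $\eps:=\|u_0\|_\Sigma$ is small enough. Then \eqref{nls} has exactly one solution $u\in C([0,\infty);H^1(\R))$, and
\begin{equation}\label{E:decay}
\|u(t)\|_{L^\infty}\lesssim\eps\langle t\rangle^{-\frac12}\qtq{for}t\geq0.
\end{equation}
Moreover, there is exactly one $W\in L^\infty(\R)$ such that
\begin{equation}\label{E:asymptotics}
\bigl\|u(t)-(it)^{-\frac12}e^{\frac{ix^2}{2t}}W(\tfrac xt)e^{-i\lambda|W(\frac xt)|^2\log t}\bigr\|_{L^\infty}\lesssim\eps t^{-\frac34+\beta}\qtq{for}t\geq1.
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1.1]{MMS}, which is stated for $\beta<\frac18$ and without the factor $\eps$ in \eqref{E:asymptotics}. Uniqueness of $W$ holds among all profiles for which the left side of \eqref{E:asymptotics} is $o(t^{-1/2})$.
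\end{remark}

We briefly recall the earlier approaches. Segata \cite{S} solved the final state problem for \eqref{nls}. The proof of Theorem~\ref{T} in \cite{MMS} builds on the work of Naumkin \cite{N}. It factors $U(t)$ through the distorted Fourier transform, expands the resulting oscillatory integral operators, and diagonalizes a $2\times2$ system coupling opposite frequencies. Xie \cite{X} has recently extended that proof to inhomogeneous nonlinearities. Chen and Pusateri \cite{CP}, following \cite{GPR}, treat weighted $L^1$ potentials and also recover the delta case. They combine the distorted Fourier transform with pseudodifferential, local decay, and smoothing estimates.

Closest in outline to our proof is the work of Stewart \cite{St} on potentials with $\langle x\rangle^{2+}V\in L^1$; see also \cite{KSW}. Stewart compares the distorted Galilean operator with the free one, and uses free wave packets away from the origin. That comparison rests on bounds for Jost functions, and its errors are controlled by local decay and Strichartz estimates. For the delta potential we replace it by an exact identity. We also mention the physical-space approach of Pausader and Xie \cite{PX} to the $3d$ Hartree equation, which covers the half-space with a Robin condition.

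\subsection{Strategy of the proof}
For the free NLS one proceeds in two steps. Decay of $u$ gives slow growth of $\|J(t)u\|_{L^2}$, where
\[
J(t)=x+it\partial_x,
\]
and slow growth gives an approximate ordinary differential equation along rays, which returns the decay. We keep both steps.

For the first step, we add the value at the origin to the usual weighted norm:
\begin{equation}\label{X}
\|f\|_{X_t}^2:=\|f\|_{L^2}^2+\|J(t)f\|_{L^2}^2+t^2|f(0)|^2.
\end{equation}
The extra term costs nothing in the estimate of $|u|^2u$. The main observation of this note is that, although $J$ does not commute with the linear equation,
\[
\|U(t-s)f\|_{X_t}\lesssim\|f\|_{X_s}\qtq{uniformly in}s,t.
\]
To see this we write a linear solution as $\phi+(\partial_x+q\sgn x)\psi$, where $\phi$ and $\psi$ are odd solutions of the \emph{free} equation. One integration by parts then shows that \eqref{X} is equivalent to a quantity conserved by the free flow. The substitution is a classical Darboux, or supersymmetric, transformation; see \cite{ASSW,FGN} for such transformations with boundary conditions and point interactions. L\"uhrmann and Schlag \cite{LuS} used a transformation of this kind to remove a potential in a modified scattering problem for the sine-Gordon equation.

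For the second step, we use the wave packet method of Ifrim and Tataru \cite{IT}. We place each packet on the side of its ray that faces away from the origin. It then never meets the potential, and a single scalar equation holds on every ray, with no separate treatment of small velocities.

Section~\ref{S:linear} contains the linear estimate, and Section~\ref{S:packets} the equation along rays. We combine them in Section~\ref{S:decay} to obtain global existence and \eqref{E:decay}. Section~\ref{S:asymptotics} proves \eqref{E:asymptotics}.

\subsection*{Notation}
Implicit constants in $\lesssim$ and $\sim$, and constants denoted by $C$, depend at most on $q$, $\lambda$, and $\beta$. We set $\langle x\rangle=(1+x^2)^{1/2}$ and $\|f\|_\Sigma=\|f\|_{H^1}+\|xf\|_{L^2}$. Functions in $H^1(\R)$ are identified with their continuous representatives.

\section{The linear equation with a delta potential}\label{S:linear}

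The operator $H$ acts as $-\frac12\partial_x^2$ on $\R\setminus\{0\}$, and it is self-adjoint on the domain
\[
D(H)=\{f\in H^1(\R)\cap H^2(\R\setminus\{0\}):f'(0+)-f'(0-)=2qf(0)\};
\]
see \cite[Chapter~I.3]{AGHH}. We need nothing else about $H$.

The free group $U_0(t)=e^{\frac{it}2\partial_x^2}$ preserves parity, is unitary on $L^2$ and $H^1$, commutes with $\partial_x$, and satisfies
\begin{equation}\label{JU}
J(t)U_0(t-s)=U_0(t-s)J(s).
\end{equation}
In particular, it is a strongly continuous group on $\Sigma$. We relate $U$ to $U_0$ through the operator
\[
B=\partial_x+q\sgn x.
\]
Note that for odd $\psi$, the function $B\psi(x)=\psi'(x)+q\psi(|x|)$ is even.

\begin{lemma}[Reduction to the free equation]\label{L:darboux}
Every $f\in\Sigma$ can be written as $f=\phi+B\psi$, with $\phi,\psi$ odd and
\begin{equation}\label{E:pieces}
\|\phi\|_\Sigma+\|\psi\|_\Sigma+\|\psi'\|_\Sigma\lesssim\|f\|_\Sigma.
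\end{equation}
Furthermore,
\begin{equation}\label{E:darboux}
U(t)f=U_0(t)\phi+BU_0(t)\psi\qtq{for all}t\in\R.
\end{equation}
Consequently, $U(t)$ is a strongly continuous group on $\Sigma$.
\end{lemma}

\begin{proof}
Let $\phi$ and $g$ be the odd and even parts of $f$, and let $\psi$ be the odd function with
\[
\psi(x)=\int_0^xe^{-q(x-y)}g(y)\,dy\qtq{for}x\geq0.
\]
Then $\psi'=g-q\psi(|\cdot|)$ on $\R$, that is, $B\psi=g$. As $q>0$ and $\langle x\rangle\lesssim\langle x-y\rangle\langle y\rangle$, Young's inequality gives $\|\langle x\rangle\psi\|_{L^2}\lesssim\|\langle x\rangle g\|_{L^2}$. The equation for $\psi'$ now bounds first $\|\psi\|_\Sigma$ and then $\|\psi'\|_\Sigma$, which proves \eqref{E:pieces}.

Both $U(t)(\phi+B\psi)$ and the right side of \eqref{E:darboux} are continuous from $(\phi,\psi)\in L^2\times H^1$ to $L^2$. So it suffices to compare them for odd Schwartz functions $\phi,\psi$. Put $\Phi(t)=U_0(t)\phi$ and $\Psi(t)=U_0(t)\psi$, which are again odd Schwartz functions. The function
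\[
w(t,x):=\Phi(t,x)+\partial_x\Psi(t,x)+q\Psi(t,|x|)
\]
lies in $C^1(\R;L^2)$, is continuous in $x$, and solves $i\partial_tw=-\frac12\partial_x^2w$ for $x\neq0$. Since $\Phi(t,0)=\Psi(t,0)=0$,
\[
\partial_xw(t,0+)-\partial_xw(t,0-)=2q\,\partial_x\Psi(t,0)=2q\,w(t,0).
\]
Hence $w(t)\in D(H)$ and $i\partial_tw=Hw$, so that $w(t)=U(t)w(0)$. This is \eqref{E:darboux}.

The last assertion follows from \eqref{E:pieces} and \eqref{E:darboux}, because $BU_0(t)\psi=U_0(t)\psi'+q[U_0(t)\psi](|\cdot|)$ and the map $h\mapsto h(|\cdot|)$ is bounded on $\Sigma$.
\end{proof}

\begin{proposition}[Weighted estimate]\label{P:linear}
For all $f\in\Sigma$ and $s,t\in\R$,
\[
\|U(t-s)f\|_{X_t}\lesssim\|f\|_{X_s}.
\]
\end{proposition}

\begin{proof}
We claim that if $\phi,\psi$ are odd and $\phi,\psi,\psi'\in\Sigma$, then
\begin{equation}\label{E:equiv}
\|\phi+B\psi\|_{X_t}\sim\|\phi\|_{L^2}+\|J(t)\phi\|_{L^2}+\|\psi\|_{H^1}+\|J(t)\psi\|_{H^1},
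\end{equation}
uniformly in $t$. By \eqref{JU}, the right side at time $t$ for the pair $(U_0(t-s)\phi,U_0(t-s)\psi)$ equals the right side at time $s$ for $(\phi,\psi)$. Thus the proposition follows from \eqref{E:equiv} and Lemma~\ref{L:darboux}.

To prove the claim, write $J=J(t)$ and $g=B\psi$. Since $\phi$ is odd, $g$ is even, and $J$ reverses parity,
\[
\|\phi+g\|_{X_t}^2=\|\phi\|_{L^2}^2+\|J\phi\|_{L^2}^2+\|g\|_{X_t}^2.
\]
For any $h\in H^1$, expanding the square and using $\int_\R\sgn x\,(|h|^2)'\,dx=-2|h(0)|^2$ gives
\begin{equation}\label{E:B}
\|Bh\|_{L^2}^2+2q|h(0)|^2=\|h'\|_{L^2}^2+q^2\|h\|_{L^2}^2\sim\|h\|_{H^1}^2.
\end{equation}
We apply this to $\psi$ and to $J\psi$, both of which lie in $H^1$. Because $\psi(0)=0$, we have $(\psi\sgn x)'=\psi'\sgn x$ and $g(0)=\psi'(0)$. Therefore
\[
BJ\psi=Jg+\psi\qtq{and}(J\psi)(0)=itg(0),
\]
and \eqref{E:B} yields
\[
\|g\|_{L^2}\sim\|\psi\|_{H^1}\qtq{and}\|Jg+\psi\|_{L^2}^2+2qt^2|g(0)|^2\sim\|J\psi\|_{H^1}^2.
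\]
The first relation controls $\|\psi\|_{L^2}$ by $\|g\|_{L^2}$, so together they give $\|g\|_{X_t}\sim\|\psi\|_{H^1}+\|J\psi\|_{H^1}$. This proves \eqref{E:equiv}.
\end{proof}

\section{One-sided wave packets}\label{S:packets}

Throughout this section, $u\in C([0,T_*);\Sigma)$ solves \eqref{nls} and $T_*>1$. For $t>0$, define $v$ by
\begin{equation}\label{v}
u(t,x)=(it)^{-\frac12}e^{\frac{ix^2}{2t}}v(t,\tfrac xt).
\end{equation}
Then $v$ is continuous, and
\begin{equation}\label{vnorms}
\|v(t)\|_{L^\infty}=t^{\frac12}\|u(t)\|_{L^\infty},\qquad\|\partial_yv(t)\|_{L^2}=\|J(t)u(t)\|_{L^2}.
\end{equation}
Pairing \eqref{duhamel} with functions in $C_c^\infty(\R\setminus\{0\})\subset D(H)$ shows that $u$ solves the free NLS, in the sense of distributions, on $x\neq0$. In terms of $v=v(t,y)$ this reads
\begin{equation}\label{veq}
i\partial_tv+\tfrac1{2t^2}\partial_y^2v=\tfrac\lambda t|v|^2v\qtq{on}y\neq0.
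\end{equation}

Fix a nonnegative $\chi\in C_c^\infty((0,1))$ with $\int\chi=1$, and set
\begin{equation}\label{gamma}
\gamma(t,y)=\int_\R v(t,y+t^{-\frac12}z)\chi(z)\,dz\qtq{for}y\geq0.
\end{equation}
For $y<0$ we use the same formula with $\chi(-z)$ in place of $\chi(z)$. In both cases $\gamma(t,y)$ is an average of $v(t)$ over a compact subset of $\R\setminus\{0\}$.

\begin{proposition}[Approximate equation for $\gamma$]\label{P:ode}
For $t\in[1,T_*)$ and every $y\in\R$,
\begin{equation}\label{E:approx}
|v(t,y)-\gamma(t,y)|\leq t^{-\frac14}\|u(t)\|_{X_t}.
\end{equation}
Moreover, $\gamma$ is $C^1$ in $t$ and satisfies
\begin{equation}\label{E:ode}
i\partial_t\gamma=\tfrac\lambda t|\gamma|^2\gamma+R,\qquad|R(t,y)|\lesssim t^{-\frac54}\bigl(1+\|v(t)\|_{L^\infty}^2\bigr)\|u(t)\|_{X_t}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $y\geq0$; the case $y<0$ is its mirror image. Abbreviate $v_z=v(t,y+t^{-\frac12}z)$. By Cauchy--Schwarz and \eqref{vnorms}, any two of the values $v_z$ with $z\in[0,1]$ differ by at most $t^{-\frac14}\|u(t)\|_{X_t}$. As $\gamma$ is an average of these values,
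\begin{equation}\label{E:osc}
|v_z-\gamma|\leq t^{-\frac14}\|u(t)\|_{X_t}\qtq{for}z\in[0,1].
\end{equation}
The choice $z=0$ gives \eqref{E:approx}.

Next, $\gamma=\int v(t,\eta)k(t,\eta)\,d\eta$, where $k=t^{\frac12}\chi(z)$ and $z=t^{\frac12}(\eta-y)$. The function $k$ is supported in $\eta>0$, so we may test \eqref{veq} against it. Since $\partial_tk=\frac12t^{-\frac12}(z\chi)'$ and $\partial_\eta^2k=t^{\frac32}\chi''$, we obtain
\[
i\partial_t\gamma=\tfrac1{2t}\int v_z\,(iz\chi-\chi')'\,dz+\tfrac\lambda t\int|v_z|^2v_z\,\chi\,dz.
\]
The right side is continuous in $t$, so $\gamma$ is $C^1$ in $t$. The first weight has integral zero and the second has integral one. Hence
\[
R=\tfrac1{2t}\int(v_z-\gamma)(iz\chi-\chi')'\,dz+\tfrac\lambda t\int\bigl(|v_z|^2v_z-|\gamma|^2\gamma\bigr)\chi\,dz,
\]
and the bound in \eqref{E:ode} follows from \eqref{E:osc} and $|\gamma|\leq\|v(t)\|_{L^\infty}$.
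\end{proof}

\section{Global existence and decay}\label{S:decay}

We first record how the nonlinearity acts on our norms. The product rule and the identity $J(|f|^2f)=2|f|^2Jf-f^2\overline{Jf}$ show that, for $f\in\Sigma$,
\begin{equation}\label{E:NL}
\||f|^2f\|_\Sigma\lesssim\|f\|_{L^\infty}^2\|f\|_\Sigma\qtq{and}\||f|^2f\|_{X_t}\leq3\|f\|_{L^\infty}^2\|f\|_{X_t}.
\end{equation}

\begin{proposition}[Short-time bounds]\label{P:short}
If $\eps=\|u_0\|_\Sigma$ is small, then \eqref{nls} has a maximal solution $u\in C([0,T_*);\Sigma)$ with $T_*>1$ and
\begin{equation}\label{E:short}
\|u(t)\|_{L^\infty}\lesssim\|u(t)\|_\Sigma\lesssim\eps\qtq{for}t\in[0,1].
\end{equation}
It is unique in $C([0,T_*);H^1)$. If $\|u(t)\|_{L^\infty}$ is bounded on $[0,T_*)$, then $T_*=\infty$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:darboux}, $U(t)$ is a strongly continuous group on the algebra $\Sigma$. For small $\eps$, the right side of \eqref{duhamel} is therefore a contraction on a ball of radius $C\eps$ in $C([0,1];\Sigma)$. The same argument on short intervals continues the solution as long as $\|u(t)\|_\Sigma$ stays bounded. By the first estimate in \eqref{E:NL} and Gronwall's inequality, this norm stays bounded on any bounded interval on which $\|u(t)\|_{L^\infty}$ does.

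Finally, two $H^1$ solutions $u,\tilde u$ with the same data are bounded in $L^\infty$ on compact time intervals. On such an interval \eqref{duhamel} gives $\|u(t)-\tilde u(t)\|_{L^2}\leq K\int_0^t\|u-\tilde u\|_{L^2}\,ds$ for some finite $K$, so $u=\tilde u$.
\end{proof}

\begin{proposition}[Long-time bounds]\label{P:long}
Let $\beta\in(0,\frac14)$. If $\eps$ is small enough, then $T_*=\infty$ and \eqref{E:decay} holds. In addition, for all $t\geq1$ and $y\in\R$,
\begin{equation}\label{E:long}
|\gamma|\lesssim\eps,\qquad|v-\gamma|\lesssim\eps t^{-\frac14+\beta},\qquad|R|\lesssim\eps t^{-\frac54+\beta}.
\end{equation}
\end{proposition}

\begin{proof}
Take $\eps\in(0,1)$, and suppose that for some $T\in[1,T_*)$,
\begin{equation}\label{E:boot}
\|u(t)\|_{L^\infty}\leq\eps^{\frac12}\langle t\rangle^{-\frac12}\qtq{for}t\in[0,T].
\end{equation}
By \eqref{E:short}, this is true for $T=1$ when $\eps$ is small. We take the $X_t$ norm of \eqref{duhamel}, and use Proposition~\ref{P:linear} and \eqref{E:NL} to get
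\[
\|u(t)\|_{X_t}\leq C\eps+C\eps\int_0^t\langle s\rangle^{-1}\|u(s)\|_{X_s}\,ds\qtq{for}t\in[0,T].
\]
Once $C\eps\leq\beta$, Gronwall's inequality gives $\|u(t)\|_{X_t}\lesssim\eps\langle t\rangle^\beta$ on $[0,T]$.

Now let $t\in[1,T]$. By \eqref{E:boot} we have $\|v(t)\|_{L^\infty}\leq1$, so Proposition~\ref{P:ode} yields the second and third bounds in \eqref{E:long}. Multiplying \eqref{E:ode} by the unimodular factor $\exp(i\lambda\int_1^t|\gamma|^2\,\frac{ds}s)$ removes the cubic term. Thus, by \eqref{E:short} and $\beta<\frac14$,
\[
|\gamma(t,y)|\leq|\gamma(1,y)|+\int_1^t|R(s,y)|\,ds\lesssim\eps.
\]
So \eqref{E:long} holds on $[1,T]$, and in particular $\|v(t)\|_{L^\infty}\lesssim\eps$ there. Together with \eqref{vnorms} and \eqref{E:short}, this gives
\[
\|u(t)\|_{L^\infty}\leq C\eps\langle t\rangle^{-\frac12}\qtq{for}t\in[0,T],
\]
with $C$ independent of $T$ and $\eps$. For small $\eps$ this strictly improves \eqref{E:boot}. Since $\|u(t)\|_{L^\infty}$ is continuous in $t$, all of these bounds hold for every $T<T_*$. Proposition~\ref{P:short} then shows that $T_*=\infty$.
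\end{proof}

\section{Asymptotic behavior}\label{S:asymptotics}

In view of \eqref{v}, the next proposition gives \eqref{E:asymptotics} and the uniqueness of $W$. It therefore completes the proof of Theorem~\ref{T}.

\begin{proposition}[Asymptotic behavior]\label{P:asymptotics}
In the setting of Proposition~\ref{P:long}, there is $W\in L^\infty(\R)$ such that
\begin{equation}\label{E:vW}
\bigl\|v(t)-We^{-i\lambda|W|^2\log t}\bigr\|_{L^\infty}\lesssim\eps t^{-\frac14+\beta}\qtq{for}t\geq1.
\end{equation}
No other element of $L^\infty(\R)$ makes the left side tend to zero.
\end{proposition}

\begin{proof}
All estimates below are uniform in $y$. By \eqref{E:ode} and \eqref{E:long},
\[
\bigl|\partial_t|\gamma|^2\bigr|\leq2|\gamma||R|\lesssim\eps^2t^{-\frac54+\beta}.
\]
Hence $|\gamma(t,y)|^2$ has a limit $m(y)$, and $\bigl||\gamma|^2-m\bigr|\lesssim\eps^2t^{-\frac14+\beta}$. Using \eqref{E:ode} again,
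\[
\bigl|\partial_t\bigl(e^{i\lambda m\log t}\gamma\bigr)\bigr|=\bigl|\tfrac\lambda t(|\gamma|^2-m)\gamma+R\bigr|\lesssim\eps t^{-\frac54+\beta}.
\]
So $e^{i\lambda m\log t}\gamma$ converges uniformly to a bounded measurable function $W$, with error $\lesssim\eps t^{-\frac14+\beta}$. Taking absolute values shows that $|W|^2=m$. Now \eqref{E:vW} follows from the bound on $v-\gamma$ in \eqref{E:long}.

If the left side of \eqref{E:vW} tends to zero for some $W\in L^\infty$, then
\[
|W|=\lim_{t\to\infty}|v(t)|\qtq{and}W=\lim_{t\to\infty}e^{i\lambda|W|^2\log t}v(t)\qtq{in}L^\infty.
\]
The first formula determines $|W|$, and the second then determines $W$.
\end{proof}

\end{document}
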